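\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts,amssymb}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[GGS-groups over trees of arbitrary degree]
{GGS-groups over trees of arbitrary degree: congruence quotients and
Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a spherically transitive GGS-group over the $m$-adic tree, where
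$m\ge 3$ is any integer. We determine the orders of all the congruence
quotients $G_n$ by means of an explicit recursion on the defining vector,
of which at most $m^3$ steps are needed. The recursion is solved in closed
form for all vectors if $m$ is square-free, and for large families of vectors
in general. We deduce the Hausdorff dimension of the closure of every
GGS-group, over a tree of any degree, and we decide which of these closures
are branch. This extends the theorem of Fern\'andez-Alcober and
Zugadi-Reizabal, in which $m$ is prime.
\end{abstract}

\maketitle

\section{Introduction}

The GGS-groups are a family of $2$-generator groups of automorphisms of rooted
trees that contains the second Grigorchuk group and the Gupta-Sidki groups.
When the degree of the tree is an odd prime, Fern\'andez-Alcober and
Zugadi-Reizabal \cite{FZ} found the orders of their congruence quotients and
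the Hausdorff dimension of their closures. The purpose of this paper is to
remove the restriction on the degree.

\vspace{10pt}

Let $\T$ be the $m$-adic tree on the alphabet $X=\Z/m\Z=\{0,\ldots,m-1\}$.
For $G\le\Aut\T$, let $\Stab_G(n)$ be the pointwise stabilizer of the $n$th
level, and let $G_n=G/\Stab_G(n)$ be the $n$th \emph{congruence quotient}.
Taking sections at the first level gives an isomorphism
$\psi:\Stab(1)\to(\Aut\T)^X$. Let $a$ be the rooted automorphism
$x\mapsto x+1$. A non-zero vector $\e=(e_1,\ldots,e_{m-1})$ over $\Z/m\Z$
determines an automorphism $b\in\Stab(1)$ by the rule
\[
\psi(b)=(b,a^{e_1},\ldots,a^{e_{m-1}}),
\]
and $G=\langle a,b\rangle$ is the \emph{GGS-group} with \emph{defining vector}
$\e$. It is spherically transitive if and only if
$\gcd(e_1,\ldots,e_{m-1},m)=1$. The value $m=2$ only gives the infinite
dihedral group, so we take $m\ge 3$ throughout.

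\vspace{10pt}

Particular groups of prime degree were treated by Sidki \cite{Sid}, Bartholdi
and Grigorchuk \cite{BG}, and \v{S}uni\'c \cite{Sun}, before the general
solution for prime degree in \cite{FZ}. For composite $m$, the computations
that we know of concern $m=4$. Noce and Thillaisundaram \cite{NT} obtained the
dimension $43/128$ for the second Grigorchuk group, $\e=(1,0,1)$, and
Fari\~na-Asategui \cite{Far2} settled by computer the vectors with
$e_1\not\equiv e_3\pmod 2$. His algorithm (see also \cite{BN}) applies to any
group with a known regular branch structure. For $m$ a prime power, such
structures were found by Vovkivsky \cite{Vov} for periodic groups, and by
Di Domenico, Fern\'andez-Alcober and Gavioli \cite{DFG} for most of the other
vectors. The latter authors also showed that constant vectors do not give
branch groups, and left several families open.

\vspace{10pt}

Our first theorem needs some notation. Put $e_0=0$, let $C=(e_{x-z})_{z,x\in X}$
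be the circulant matrix with first row $(0,\e)$, and let $\CC\le(\Z/m\Z)^m$ be
its row space. Let
\[
\kappa=\gcd(m,\ e_i-e_j\mid 1\le i,j\le m-1)
\]
be the largest divisor of $m$ modulo which $\e$ is constant. Consider the rings
\[
\Lambda=\Z[s,t^{\pm1}]/(s^m-1),
\qquad
S=\Z[t_0^{\pm1},\ldots,t_{m-1}^{\pm1}],
\]
and write $\bt^r=\prod t_z^{r_z}$ for $r\in\Z^m$. Define homomorphisms
$\pi,\pi_x:S\to\Lambda$ by
\[
\pi(t_z)=t,\qquad \pi_x(t_x)=t,\qquad \pi_x(t_z)=s^{e_{x-z}}\quad(z\ne x).
\]
Start with $\fa_1=\Lambda$, and let $\fa_{n+1}$ be the ideal of $\Lambda$
generated by all sums $\sum_x s^x\pi(f_x)$ such that
\begin{equation}
\label{recursion}
f_x\in\pi_x^{-1}(\fa_n)
\quad\text{and}\quad
\sum_x (t_x-1)f_x=\bt^r-1
\ \text{ for some $r$ with $rC\equiv0\bmod m$.}
\end{equation}
Let $d_n>0$ generate the image of $\fa_n$ in $\Z$ under $s,t\mapsto1$. Let
$\fs_n$ be the ideal of $S$ generated by the sets $(t_x-1)\pi_x^{-1}(\fa_n)$ and
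by the elements $\bt^r-1$ with $r\in d_n\Z^m$ and $rC\equiv0\bmod m$. Finally,
let $\mu_n$ be the order of the torsion subgroup of $S/\fs_n$, and set
\[
c_n=|d_n\CC|/\mu_n .
\]

\begin{thmA}
Let $G$ be a spherically transitive GGS-group over the $m$-adic tree, where
$m\ge3$. Then, for every $n\ge1$,
\[
\log_m|G_n|=1+\sum_{j=1}^{n-1}m^{n-1-j}\log_m c_j .
\]
Furthermore, $c_{j+1}=c_j/\kappa$ for every $j\ge m^3$.
\end{thmA}

Thus $\log_m|G_n|=\alpha m^n+\frac{\log_m\kappa}{m-1}\,n+\beta$ for $n\ge m^3$,
for constants $\alpha$ and $\beta$.

\vspace{10pt}

Let $\Gamma\le\Aut\T$ be the iterated wreath product of copies of
$\langle a\rangle$, with the metric given by its level stabilizers. By
\cite{Abe} and \cite[Theorem 2.4]{BS}, the Hausdorff dimension of the closure of
$G\le\Gamma$ is
\begin{equation}
\label{dim}
\dim_\Gamma\overline G=(m-1)\liminf_{n\to\infty}\frac{\log_m|G_n|}{m^n}.
\end{equation}

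\begin{thmB}
Let $G$ be a GGS-group over the $m$-adic tree, where $m\ge3$. If $G$ is not
spherically transitive, then $\dim_\Gamma\overline G=0$. Otherwise, for every
$N\ge m^3$,
\[
\dim_\Gamma\overline G
=(m-1)\sum_{j=1}^{N-1}\frac{\log_m c_j}{m^{j+1}}
+\frac1{m^N}\Big(\log_m c_N-\frac{\log_m\kappa}{m-1}\Big)>0 .
\]
In this case $\overline G$ is regular branch if $\kappa=1$, while neither $G$
nor $\overline G$ is branch if $\kappa>1$.
\end{thmB}

The recursion can usually be solved, one prime at a time. For a prime $p\mid m$,
let $q=p^k$, $\kappa_p$ and $c_{n,p}$ be the $p$-parts of $m$, $\kappa$ and
$c_n$. We will see that $c_n=\prod_{p\mid m}c_{n,p}$. The symmetry of $\e$ is
measured by
\[
\Delta=\big|\,(\Z/q\Z)[s]\big/(s^m-1,\ e_ys^y-e_{-y}\mid y\in X)\,\big| .
\]
If $m=q$, then $\Delta=1$ precisely when $e_y\not\equiv e_{-y}\pmod p$ for some
$y$.

\begin{thmC}
Let $G$ be as in Theorem A, and let $p$ be a prime divisor of $m$.
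\begin{enumerate}
\item
Suppose that $\Delta=1$. Let $\CC_1$ be the row space of $C$ modulo $q$, and let
$\CC_{n+1}=h_n\CC_n$, where $h_n$ is the number of constant vectors in $\CC_n$.
Then $c_{n,p}=|\CC_n|$.
\item
Suppose that $q=p$ and that $\e$ is not constant modulo $p$. Let $\rho$ be the
rank of $C$ over $\F_p$, and write $\Delta=p^\delta$. Then the sequence
$(\log_p c_{n,p})_{n\ge1}$ is
\[
(\rho,\rho,\rho,\ldots),\qquad
(\rho,0,-\delta,-\delta,\ldots)\qquad\text{or}\qquad
(\rho,-\delta,-\delta,\ldots),
\]
according as the vector $\overline\e\in\F_p^p$ with entries
$\overline e_i=\sum_{y\equiv i\bmod p}e_y$ is zero, constant and non-zero, or
non-constant.
\item
Suppose that $\e$ is constant modulo $p$, and that either $\kappa_p=q$ or $\e$ is
not a geometric progression modulo $p\kappa_p$. Then $c_{1,p}=q^m$, and
$c_{n,p}=\Delta^{-1}\kappa_p^{2-n}$ for $n\ge2$.
\end{enumerate}
\end{thmC}

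Parts (ii) and (iii) cover all vectors when $m$ is square-free, and for $m=p$
they give back Theorem A of \cite{FZ}. Here are three examples. The vector
$(1,\ldots,1)$ gives dimension $(m-2)/(m-1)$ for every $m$. The non-branch group
with $m=4$ and $\e=(1,1,3)$ has dimension $65/96$. For $m=6$ and
$\e=(1,0,0,0,3)$, the dimension is $\frac23+\frac16\log_63$.

More generally, Theorem \ref{rank two} replaces (\ref{recursion}) with a
recursion of at most $2k$ steps on subgroups of $(\Z/q\Z)^2$, unless $p^2\mid m$
and $\e$ has a very special shape modulo $p$. For the special vectors not covered
by (iii) we have only the general recursion, and no closed form. We do not claim
that the bound $m^3$ is sharp. For groups that are not spherically transitive we
determine the dimension, but not the individual orders $|G_n|$.

\vspace{10pt}

The proofs do not need a branch structure in $G$. We work in the finite groups
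$G_n$, and the main step is to show that $|G_n|^m/|G_{n+1}|$ depends only on the
largest nilpotent metabelian quotient of $G_n$, and that this quotient determines
the corresponding quotient of $G_{n+1}$. Fox calculus \cite{Fox} then turns the
problem into commutative algebra. The use of these ratios to compute Hausdorff
dimension comes from \cite{Sun,PR,Far1}.

\vspace{10pt}

\textit{Notation.}
Actions are on the right, $[g,h]=g^{-1}h^{-1}gh$, and longer commutators are
left-normed. We write $b_z=b^{a^z}$. The last term of the lower central series of
a finite group $P$ is $\gamma_\infty(P)$. The standard basis vectors are
$\varepsilon_x$. We put $[i]_w=1+w+\cdots+w^{i-1}$ and $[i]=[i]_s$.

\section{General properties of the congruence quotients}

Until the proof of Theorem B, we assume that $\gcd(e_1,\ldots,e_{m-1},m)=1$.

A \emph{marked group} is a group $P$ with a generating pair $a,b$ satisfying
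$a^m=b^m=1$. Epimorphisms of marked groups are understood to respect these pairs.
Let $\beta_z\in P^X$ have the entry $b$ at $z$ and the entry $a^{e_{x-z}}$ at
each $x\ne z$. Define
\[
H(P)=\langle\beta_z\mid z\in X\rangle,\qquad
E(P)=C_m\ltimes H(P),\qquad
\iota(P)=|P^X:H(P)|,
\]
where $C_m$ shifts the coordinates. We mark $E(P)$ by the shift and $\beta_0$.
By our assumption, $H(P)$ projects onto $P$ in every coordinate. For $x\ne y$,
\begin{equation}
\label{comm}
[\beta_x,\beta_y]\ \text{ has $[b,a^{e_{x-y}}]$ at $x$, $[a^{e_{y-x}},b]$ at $y$,
and $1$ elsewhere.}
\end{equation}
An epimorphism $P\to P/N$ induces an epimorphism $E(P)\to E(P/N)$ with kernel
$H(P)\cap N^X$. For finite $P$ we get $\iota(P)\ge\iota(P/N)$, with equality if
and only if $N^X\le H(P)$.

We have $G_1=C_m$, with $b=1$, and $\psi$ identifies $G_{n+1}$ with $E(G_n)$.
Hence
\begin{equation}
\label{step}
\frac{|G_{n+1}|}{m}=\Big(\frac{|G_n|}{m}\Big)^m\frac{m^m}{\iota(G_n)} .
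\end{equation}
Our aim in this section is to prove that the last factor is $c_n$. Note that
multiplying $\e$ by a unit modulo $m$ only replaces $b$ with a power of itself,
and changes none of these groups.

We first remove the non-nilpotent part of $G_n$.

\begin{lem}
\label{nilpotent}
For every $n\ge1$, we have $\gamma_\infty(H(G_n))=\gamma_\infty(G_n)^X$.
\end{lem}

\begin{proof}
Put $P=G_n$, $V=\gamma_\infty(P)$ and $H=H(P)$. The group $P$ is soluble, and
the primes dividing $|P|$ divide $m$. Call a chief factor of $P$ of the form
$V/T$ a \emph{top factor}. It is a non-trivial simple $\F_pP$-module for some
$p$, and $P$ induces a nilpotent group on it, hence a $p'$-group. Consider the
following property, which is vacuous for $G_1$.
\begin{itemize}
\item[$(*)$]
On every top factor, $b$ has a non-zero fixed vector; and if a prime $\ell$
divides the order of the automorphism induced by $b$, then at least two entries
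of $\e$ are non-zero modulo $\ell$.
\end{itemize}
We assume $(*)$ for $P$, and prove the lemma for $P$ and then $(*)$ for $E(P)$.

Suppose that $Y=\gamma_\infty(H)$ is not $V^X$. Choose $I\subseteq X$ minimal
such that the projection $Y_I=\gamma_\infty(H_I)$ of $Y$ is not $V^I$. Then
$|I|\ge2$. For $x\in I$, let $T_x$ be the intersection of $Y_I$ with the copy of
$V$ at $x$. It is normal in $P$, and proper in $V$ by minimality. Also by
minimality, the elements of $Y_I$ supported on two given points $x,y\in I$
project onto $V$ at both points. They define an isomorphism $V/T_x\cong V/T_y$
commuting with the action of $H$. So there is a simple $H$-module $\Omega$ which,
for each $x\in I$, is a quotient of $V/T_x$, and on which $H$ acts through the
coordinate $x$ and a representation $\rho_x$ of $P$ on a top factor.

We claim that $\beta_z$ acts trivially on $\Omega$ if $z\notin I$. Fix $x\in I$,
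and put $g=a^{e_{x-z}}$ and $Z=\langle[b,g]\rangle^P$. By (\ref{comm}), $H_I$
contains the copy of $Z$ at $x$. Therefore $[Z,P,\ldots,P]\le T_x$ for long
enough commutators. Since $g$ is central modulo $Z$, we have $[V,g]\le Z\cap V$.
If $\rho_x(g)\ne1$, then $Z\cap V$ maps onto $\Omega$, and so does
$[Z\cap V,P,\ldots,P]$. This contradiction proves the claim.

Thus some $\beta_x$ with $x\in I$ acts non-trivially, and it acts as $\rho_x(b)$.
Let $\ell$ be a prime dividing the order of $\rho_x(b)$, and let
$y\in I\smallsetminus\{x\}$. As $\beta_x$ also acts as a power of $\rho_y(a)$,
the order of $\rho_y(a)$ is divisible by $\ell$. By $(*)$, there are two indices
$z\ne y$ such that $\beta_z$ acts as $\rho_y(a)^{e_{y-z}}\ne1$. Hence $|I|\ge3$.
Now each commutator (\ref{comm}) is trivial at some point of $I$, so $H$ induces
an abelian group on $\Omega$. The fixed vectors of $\beta_x$ then form a
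submodule, which is non-zero by $(*)$. So $\beta_x$ acts trivially, a
contradiction. This shows that $Y=V^X$.

Now let $\Omega^*$ be a top factor of $E(P)$, of characteristic $p$. If $V^X$ has
trivial image in $\Omega^*$, then $\Omega^*$ is a chief factor of $E(P)/V^X$. It
is centralized by the nilpotent normal subgroup $H/V^X$, and $(*)$ is clear.
Otherwise $V^X$ maps onto $\Omega^*$. By Clifford's theorem, $\Omega^*$ is then
the sum of the shifts of a simple $H$-submodule $\Omega$, on which $H$ acts
through the coordinate $0$ and a representation $\rho$ of $P$ on a top factor.

The shift by $u=m/p$ has order $p$, so it acts trivially on $\Omega^*$, and
$\beta_z$ and $\beta_{z+u}$ act alike. In particular $\rho(b)$ is a power of
$\rho(a)$, and $(*)$ forces $\rho(b)=1$. Thus $\beta_0$ fixes $\Omega$ pointwise,
and $\beta_z$ acts on $\Omega$ as $\rho(a)^{e_{-z}}$ for all $z$, including
$z=0$. If a prime $\ell$ divides the order of $\beta_0$ on $\Omega^*$, then it
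divides the order of $\rho(a)$. So $z\mapsto e_z\bmod\ell$ is invariant under
translation by $u$. Being non-zero, it is non-zero at two points at least.
\end{proof}

From now on we fix a prime $p\mid m$, with $q=p^k$ as in the introduction. Let
$P_n$ be the largest $p$-quotient of $G_n$. The group $G_n/\gamma_\infty(G_n)$ is
the direct product of these quotients over all $p$, and $H$ respects this
decomposition. So Lemma \ref{nilpotent} gives
\begin{equation}
\label{local}
\iota(G_n)=\prod_{p\mid m}\iota(P_n),
\qquad
P_{n+1}=E(P_n)/\langle a^q\rangle^{E(P_n)} .
\end{equation}

\begin{lem}
\label{lifting}
Let $P$ be a finite marked $p$-group. If $\gamma_j(H(P))$ maps onto
$(\gamma_j(P)/\gamma_{j+1}(P)\gamma_j(P)^p)^X$, then
$\gamma_i(H(P))=\gamma_i(P)^X$ for all $i\ge j$.
\end{lem}

\begin{proof}
Since $p$th powers are non-generators, $\gamma_i(H(P))$ maps onto
$(\gamma_i(P)/\gamma_{i+1}(P))^X$ for $i=j$. The same follows for all $i\ge j$ by
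taking commutators with $H(P)$, which projects onto each coordinate. As $P$ is
nilpotent, we are done.
\end{proof}

The next lemma is the key to the paper. The first paragraph of its proof follows
the proof of Theorem 1(i) of \cite{DFG}. The remainder treats the type of vector
that is excluded there.

\begin{lem}
\label{metabelian}
For every $n\ge1$, we have $(P_n'')^X\le E(P_n)''$.
\end{lem}

\begin{proof}
We may take $n\ge2$. Put $P=P_n$, $H=H(P)$ and $E=E(P)$. Let $T$ consist of the
$g\in P$ with $(g,1,\ldots,1)\in E''$. Then $T$ is normal in $P$, any other
coordinate gives the same subgroup, and we have to show that $P/T$ is metabelian.
Put $Z_u=\langle[b,a^{e_u}]\rangle^P$ for $u\ne0$. The normal closure of
$[\beta_0,\beta_{-u}]$ in $H$ is supported on $\{0,-u\}$ and projects onto $Z_u$
at $0$. Hence
\begin{equation}
\label{ZZ}
[Z_u,Z_v]\le T\quad\text{for $u\ne v$.}
\end{equation}
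If $p\nmid e_u$ then $Z_u=P'$. So we may assume that there is just one index $u$
with $p\nmid e_u$. If $u\ne-u$, then (\ref{comm}) and Lemma \ref{lifting} give
$H'=(P')^X$, and we are done.

Suppose then that $u=m/2$, and rescale $\e$ so that $e_u\equiv1\pmod q$. Put
$\nu=\gcd(q,\ e_v\mid v\ne u)$, a multiple of $p$, and
$Z=\langle[b,a^\nu]\rangle^P$. Then $Z=Z_v$ for some $v\ne u$. Let $F$ be free of
rank $2$. If $w\in F'$, then $w(\beta_0,\beta_u)$ has $w(b,a)$ at $0$, $w(a,b)$
at $u$, and $1$ elsewhere. Consequently, whenever $w(\beta_0,\beta_u)\in E''$, we
can \emph{swap} the generators:
\begin{equation}
\label{swap}
w(a,b)\in T\iff w(b,a)\in T.
\end{equation}
This applies to all $w\in F''$.

Assume first that $\nu=2$. By (\ref{ZZ}), $Z$ centralizes $P'$ modulo $T$. By
(\ref{swap}), so does $\langle[a,b^2]\rangle^P$. Modulo these two subgroups, both
$a$ and $b$ invert $[b,a]$, and so $P'$ is cyclic. Thus $P'$ is abelian modulo
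$T$.

In the remaining cases, either $\nu=q$, or $2<\nu<q$ and $m\ge8$. When $m\ge8$,
we have the following fact.
\begin{itemize}
\item[$(\dagger)$]
If $Q$ is a finite marked $p$-group and $x\not\equiv y\pmod u$, then $E(Q)'$
projects onto $Q\times Q$ in the coordinates $x,y$.
\end{itemize}
Indeed, choose $z\not\equiv x,y\pmod u$. For $v=x,\,x+u,\,y,\,y+u$, the elements
$\beta_v\beta_z^{-1}$ project to $(b,1)$, $(a,1)$, $(1,b)$, $(1,a)$ modulo the
Frattini subgroup.

It follows that $[Z,P]\le T$. This is trivial if $\nu=q$. Otherwise, take
commutators of $[\beta_0,\beta_{-v}]$ with the elements of $E'$ that are trivial
at $-v$, and use $(\dagger)$. Hence $a^\nu$ lies in the second centre of $P/T$,
and centralizes $P'$ modulo $T$. So $\beta_1$ centralizes
$\langle\beta_0,\beta_u\rangle'$ modulo $E''$. Since all the $\beta_z$ act alike
on $E'/E''$, we get $\gamma_3(\langle\beta_0,\beta_u\rangle)\le E''$. Therefore
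(\ref{swap}) holds for all $w\in\gamma_3(F)$.

We now use the fact that $P$ is a quotient of $E(P_{n-1})$ to find relations that
can be swapped. If $\nu=q$, then $[b,b^a]=1$ in $P$ by (\ref{comm}). Swapping
gives $[a,a^b]\in T$, so $P/T$ has class at most $2$.

Finally, let $2<\nu<q$. Put $\overline P=P/T$ and
$B=\langle b\rangle^{\overline P}$. Since $\nu$ divides $u$ and $Z$ is central
modulo $T$, the element $b_x^{-1}b_{x+u}$ is central in $\overline P$. By
$(\dagger)$, some $h\in E(P_{n-1})'$ agrees with $\beta_0$ at $0$ and $1$. Then
$[\beta_0,\beta_1,\beta_0]=[\beta_0,\beta_1,h]$, and so $[b,b^a,b]\in P''$.
Swapping gives $[a,a^b,a]\in\overline P''\le B'$. This says that $(a-1)^3$
annihilates the $\langle a\rangle$-module $B/B'$, so any three consecutive
elements $b_x$ generate $B/B'$.

Let $\tau(x,y,z)$ be the image of $[b_x,b_y,b_z]$ in
$\gamma_3(B)/\gamma_4(B)\gamma_3(B)^p$. In the rest of this paragraph,
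congruences are modulo $u$. If $x\equiv y$, then $\tau(x,y,z)=0$. The same holds
if $x,y,z$ are pairwise incongruent: by $(\dagger)$, $\beta_z$ then agrees at $x$
and $y$ with an element of the Frattini subgroup of $H(P_{n-1})$. Now fix
$y\not\equiv z$. As $u\ge4$, we have shown that $\tau(x,y,z)=0$ for
$x=z+1,z+2,z+3$, and hence for all $x$ by multilinearity. If
$y\equiv z\not\equiv x$, then $\tau(x,y,z)=-\tau(y,x,z)=0$. So $\tau$ vanishes,
and $\gamma_3(B)=1$.

By swapping, $A=\langle a\rangle^{\overline P}$ also has class at most $2$. Hence
$\overline P'\le A\cap B$ centralizes $A'B'=\gamma_3(\overline P)$. Since
$\overline P'/\gamma_3(\overline P)$ is cyclic, $\overline P'$ is abelian.
\end{proof}

Put $M_n=P_n/P_n''$. Also, define marked groups by $Q_1=G_1$ and
$Q_{n+1}=E(Q_n)/E(Q_n)''$.

\begin{thm}
\label{reduction}
The group $M_{n+1}$ is the largest metabelian $p$-quotient of $E(M_n)$, and
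\[
\iota(G_n)=\iota(Q_n)=\prod_{p\mid m}\iota(M_n).
\]
\end{thm}

\begin{proof}
The first assertion and the equality $\iota(G_n)=\prod_p\iota(M_n)$ follow from
(\ref{local}) and Lemma \ref{metabelian}. By induction, there are epimorphisms
$G_n\to Q_n\to\prod_pM_n$. So $\iota(Q_n)$ lies between two equal numbers.
\end{proof}

All the $Q_n$ are quotients of the largest metabelian quotient of $C_m*C_m$,
which is an extension of $\Z^{(m-1)^2}$ by $C_m\times C_m$. Thus each step
$Q_n\mapsto Q_{n+1}$ is an effective computation with lattices whose ranks are
bounded in terms of $m$. We now check that it is the recursion
(\ref{recursion}).

Let $F=\langle a,b\mid a^m\rangle$ act on $\Lambda$ by $f\cdot a=fs$ and
$f\cdot b=ft+1$. Write $f\cdot g=f\overline g+\partial g$, so that
$\partial(gh)=(\partial g)\overline h+\partial h$. The $\Lambda$-module $F'/F''$
is generated by $[b,a]$ and annihilated by $[m]$, and $\partial[b,a]=s-1$ has
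annihilator $[m]\Lambda$. Hence $\partial$ induces an isomorphism
$F'/F''\cong(s-1)\Lambda$. Let $B=\langle b\rangle^F$, which is free on
$b_0,\ldots,b_{m-1}$.

\begin{lem}
\label{ideal}
Let $U\le B$ be a normal subgroup of finite index in $F$, and let $\fa$ be the
ideal generated by $\partial U$. An element $g\in B$ lies in $UF''$ if and only
if $\partial g\in\fa$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Choose $u\in U$ with the least positive
exponent sum $d$ in $b$. Then $U=\langle u\rangle(U\cap F')$, so
\begin{equation}
\label{generators}
\fa=\Lambda\,\partial u+\partial(U\cap F'),
\qquad
\partial u\equiv[d]_t\pmod{s-1}.
\end{equation}
Let $\partial g\in\fa$. Setting $s=t=1$ shows that $d$ divides the exponent sum
of $b$ in $g$, so we may assume that $g\in F'$. Write
$\partial g\in f\,\partial u+\partial(U\cap F')$. Reducing modulo $s-1$ gives
$f\in(s-1)\Lambda$. Since $(s-1)\partial u=\partial[u,a]$, we get
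$\partial g\in\partial(U\cap F')$, and so $g\in UF''$.
\end{proof}

\begin{thm}
\label{formula}
We have $c_n=m^m/\iota(G_n)$ and $c_{n,p}=q^m/\iota(M_n)$ for every $n\ge1$.
\end{thm}

\begin{proof}
Let $w\in B$ have \emph{weight vector} $r\in\Z^m$, that is, exponent sum $r_z$ in
$b_z$. Let $\partial_xw\in S$ be its Fox derivatives, defined by
$\partial_xb_z=\delta_{xz}$ and $\partial_x(vw)=(\partial_xv)\bt^r+\partial_xw$.
The vectors $(\partial_xw)_x$ with $w\in B'$ form the $S$-module generated by the
$(t_y-1)\varepsilon_x-(t_x-1)\varepsilon_y$. Since the $t_x-1$ form a regular
sequence, this is the module of all solutions of $\sum(t_x-1)f_x=0$. It follows
that the elements of weight vector $r$ give exactly the solutions of
\begin{equation}
\label{fox}
\sum_x(t_x-1)f_x=\bt^r-1 .
\end{equation}
Let $w_x\in F$ be the entry of $w(\beta_0,\ldots,\beta_{m-1})$ at $x$. Its
exponent sums in $a$ and $b$ are $(rC)_x$ and $r_x$. Checking on generators, we
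find
\[
\partial w_x=\pi_x(\partial_xw),\qquad \partial w=\sum_xs^x\pi(\partial_xw).
\]
Let $U_1=B$, and let $U_{n+1}$ be the kernel of $F\to E(Q_n)$, so that
$Q_n=F/U_nF''$. Then $w\in U_{n+1}$ if and only if all the $w_x$ lie in $U_nF''$.
By Lemma \ref{ideal} and induction, $\partial U_n$ generates $\fa_n$.

In particular, $Q_n/Q_n'\cong C_m\times C_{d_n}$. The image of $H(Q_n)$ in
$(Q_n/Q_n')^X$ is isomorphic to $\Z^m/W$, where
$W=\{r\in d_n\Z^m\mid rC\equiv0\bmod m\}$. It has order $d_n^m|d_n\CC|$, and
hence index $m^m/|d_n\CC|$.

It remains to see that $K=H(Q_n)\cap(Q_n')^X$ has index $\mu_n$ in $(Q_n')^X$. By
Lemma \ref{ideal}, $\partial$ embeds $(Q_n')^X$ in $(\Lambda/\fa_n)^X$. By
(\ref{generators}), the cokernel is $(\Z[t^{\pm1}]/([d_n]_t))^X$, which is
torsion-free. So $(Q_n')^X/K$ is the torsion subgroup of $(\Lambda/\fa_n)^X/K$.
View $(\Lambda/\fa_n)^X$ as a quotient of $S^X$ through the surjections $\pi_x$.
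Then $K$ is the image of the set of solutions of (\ref{fox}) with $r\in W$. It is
an $S$-submodule, because it is normal in $H(Q_n)$. Consequently the map
$(f_x)\mapsto\sum(t_x-1)f_x$ identifies $(\Lambda/\fa_n)^X/K$ with $I/\fs_n$,
where $I$ is the augmentation ideal of $S$. As $S=\Z\oplus I$, the index is
$\mu_n$. Now apply Theorem \ref{reduction}.
\end{proof}

To study $c_{n,p}$ for large $n$, we use a variant of this calculus. Let
$\mathcal A$ be the largest metabelian quotient of
$\langle a,b\mid a^q,b^q\rangle$. Its derived subgroup is free abelian of rank
$(q-1)^2$, and we identify it with
\[
R=\Z[s,t]/([q]_s,[q]_t),
\]
where $[b,a]$ corresponds to $1$, and $a$ and $b$ act as $s$ and $t$. Then
$[b,a^i]$ corresponds to $[i]$. This element depends only on $i$ modulo $q$, and
it is a unit if $p\nmid i$. Write $M_n'=R/\fb_n$, so that the ideals $\fb_n$
decrease.

Let $S$ act on $R^X\oplus R$ through the $\pi_x$ and $\pi$. Let $L$ be the
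submodule generated by the elements
\[
\ell_{xy}=\big([e_{x-y}]\varepsilon_x-[e_{y-x}]\varepsilon_y\,;\
(t-1)([x]-[y])\big),\qquad x\ne y,
\]
and let $L_0$ be its projection to $R^X$. The two components of $\ell_{xy}$ are
$[\beta_x,\beta_y]$ and $[b_x,b_y]$. So $L$ consists of the pairs of values that
the words $w\in B'$ take in $H(\mathcal A)$ and in $\mathcal A$. If $\fb$ is an
ideal of $R$, conjugation by $a$ and $b$ shows that
\[
\Phi(\fb)=\{g\in R\mid (f;g)\in L\text{ for some }f\in\fb^X\}
\]
is also an ideal.

\begin{lem}
\label{Phi}
For every $n\ge1$:
\begin{enumerate}
\item
$(t-1)(t^{\kappa_p}-1)^2\in\Phi(0)\subseteq\Phi(\fb_n)\subseteq\fb_{n+1}$.
\item
If $|M_n:M_n'|=q^2$, then $\fb_{n+1}=\Phi(\fb_n)$ and
$c_{n,p}^{-1}=|R^X:L_0+\fb_n^X|$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorem \ref{reduction}, $M_{n+1}$ is the quotient of $\mathcal A$ by the
values of the words $w\in B$ that vanish in $H(M_n)$. This gives the inclusions
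in (i). The pairs $(e_y,1)$ with $y\ne0$ generate a subgroup of $(\Z/q\Z)^2$ that
contains $(\kappa_p,0)$, and therefore $(0,\kappa_p)$. So for each $x$ there is a
monomial $h_x\in S$ with $\pi_x(h_x)=1$ and $\pi(h_x)=t^{\kappa_p}$ in $R$. Then
$(h_0-1)(h_1-1)\ell_{10}=(0;(t-1)(t^{\kappa_p}-1)^2)$.

In (ii), a word whose value lies in $(M_n')^X$ has weight vector divisible by
$q$. Since the generators have order dividing $q$, it can be replaced with a word
in $B'$. Hence $\fb_{n+1}=\Phi(\fb_n)$, and $H(M_n)\cap(M_n')^X$ is the image of
$L_0$ and has index $q^m$ in $H(M_n)$. So
$\iota(M_n)=q^m|R^X:L_0+\fb_n^X|$.
\end{proof}

We end the section with an elementary fact that is needed twice.

\begin{lem}
\label{geometric}
Let $D\le X$ have order at least $3$, let $d\mid m$, and let
$f,g:D\to(\Z/d\Z)^\times$ satisfy $e_{x-z}\equiv g(x)f(z)$ for all $x\ne z$ in
$D$. Then there is a homomorphism $\chi:D\to(\Z/d\Z)^\times$ such that
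$e_u\equiv g(0)f(0)\chi(u)$ for all non-zero $u\in D$.
\end{lem}

\begin{proof}
We have $g(x+u)/g(x)=f(z)/f(z+u)$ whenever $x\ne z$. Since $|D|\ge3$, the
left-hand side is independent of $x$, and we take it as $\chi(u)$.
\end{proof}

\section{Defining vectors that are non-constant modulo $p$}

In this section we prove the part of Theorem A that concerns the primes with
$\kappa_p=1$, and parts (i) and (ii) of Theorem C. The first result uses a chain
argument in the spirit of Lemma 3.1 of \cite{Far2}.

\begin{thm}
\label{non-constant}
If $\e$ is not constant modulo $p$, then $c_{n+1,p}=c_{n,p}$ for $n\ge q^3$.
\end{thm}

\begin{proof}
By Lemma \ref{Phi}, $(t-1)^3\in\fb_n$ for all $n$. Since $|R:(t-1)R|=q^{q-1}$, we
have $|M_n|\le q^{3q-1}$. Now $|M_1|=q$ and $M_n$ is a quotient of $M_{n+1}$, so
$M_{n+1}=M_n$ for some $n\le1+k(3q-2)\le q^3$. By Theorem \ref{reduction}, the
sequence is constant from that point on.
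\end{proof}

We say that $\e$ is \emph{degenerate at $p$} if there are a subgroup $D\le X$, a
homomorphism $\chi:D\to\F_p^\times$ and $c\in\F_p^\times$ such that, modulo $p$,
\[
e_y\equiv c\chi(y)\ \text{ for $0\ne y\in D$,}
\qquad
e_y\equiv0\ \text{ for $y\notin D$.}
\]
If $m=q$, then $\chi$ is trivial and these are the vectors excluded in
Theorem 1(ii) of \cite{DFG}. For such $m$, the non-degenerate case of the next
lemma is contained in that paper.

\begin{lem}
\label{gamma3}
Assume that $\e$ is not degenerate at $p$, or that $q=p$ and $\e$ is not constant
modulo $p$. Then $\gamma_3(H(M_n))=\gamma_3(M_n)^X$ for all $n$.
\end{lem}

\begin{proof}
Suppose that this fails for $P=M_n$; then $n\ge2$. By Lemma \ref{lifting}, there
are linear forms $\varphi_x$ on $\gamma_3(P)/\gamma_4(P)\gamma_3(P)^p$, not all
zero, whose sum over the coordinates vanishes on every
$[\beta_x,\beta_y,\beta_z]$. Put $\alpha_x=\varphi_x([b,a,a])$, and define
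$f_x:X\to\F_p$ by
\[
f_x(x)=\varphi_x([b,a,b]),\qquad f_x(z)=\alpha_xe_{x-z}\quad(z\ne x).
\]
By (\ref{comm}), $e_{x-y}f_x=e_{y-x}f_y$ for all $x\ne y$. After a shift we may
assume that $f=f_0$ is non-zero. Let $Y=\{u\mid p\nmid e_u\}$ and
$D=\langle Y\rangle$. The relations show that $Y=-Y$, and that $f_x$ is a
non-zero multiple of $f$ for every $x\in D$.

We first prove that $\e$ is degenerate. This is clear if $|D|=2$, so let
$|D|\ge3$, whence $|Y|\ge2$. If $\alpha_x=0$ for some $x\in D$, then $f$ has
support $\{x\}$. For any other $y\in D$ we then have $\alpha_y\ne0$, and $f_y$ is
non-zero at two points, which is impossible. So $\alpha_x\ne0$ for all $x\in D$.
Taking $x=z+u$ with $u\in Y$ shows that $f(z)\ne0$ for all $z\in D$. Now Lemma
\ref{geometric} applies, and $\e$ is degenerate.

Thus $q=p$ and $\e$ is not constant modulo $p$. It is enough to prove that
\begin{equation}
\label{bab}
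[b,a,b]\in\gamma_4(P)\gamma_3(P)^p .
\end{equation}
For then $f_x(x)=0$ for all $x$, so that $f$ vanishes on $D$ and $\alpha_0\ne0$,
whereas $f(-u)=\alpha_0e_u\ne0$ for $u\in Y$.

If $D\ne X$, then $p$ divides $e_1$ and $e_{-1}$, so $[b,b^a]=1$ in $P$ by
(\ref{comm}), and (\ref{bab}) holds. If $D=X$, we may rescale so that
$e_y\equiv\lambda^y$ for $y\ne0$, with $\lambda\not\equiv1\pmod p$. Choose
positive integers $\lambda_z\equiv\lambda^{-z}$, and let
\[
v=\sum[\lambda_z]_{t_0}\,\ell_{xy}\in L,
\]
where $(x,y,z)$ runs over the cyclic permutations of $(0,1,2)$. Modulo $t-s$, the
element $w=\pi_x(t_0)$ equals $s^{\lambda^x}$, and
$[e_{x-y}]\equiv[\lambda^x][\lambda_y]_w$. So the entry
$[\lambda_z]_w[e_{x-y}]-[\lambda_y]_w[e_{x-z}]$ of $v$ at $x$ lies in $(t-s)R$.

On the other hand, if $h=t_xt_z^{-i}$ with $i\equiv\lambda^{z-x}$, then
$\pi_x(h)=ts^{-1}$ and $\pi_y(h)=1$ in $R$. Hence $S$-multiples of the elements
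$(h-1)\ell_{xy}$ cancel the entries of $v$ in $R^X$, and they change its last
component only by elements of $(t-1)^2R$. We obtain $(t-1)g\in\Phi(0)$, where
\[
g\equiv\sum\lambda_z(x-y)\equiv-(1-\lambda^{-1})^2\pmod{(p,s-1,t-1)} .
\]
As $\lambda\not\equiv1$ and $\Phi(0)\subseteq\fb_n$, this gives (\ref{bab}).
\end{proof}

Let $J\le(\Z/q\Z)^m$ be spanned by the vectors
$e_{x-y}\varepsilon_x-e_{y-x}\varepsilon_y$. Its index is $\Delta$. For
$r\in(\Z/q\Z)^m$, let $\theta(r)$ be the vector with entries
$r_x\sum_{z>x}r_ze_{x-z}$. Starting from $V_1=(\Z/q\Z)^2$, define
\begin{align*}
\Sigma_n&=\{(r,u)\in(\Z/q\Z)^{2m}\mid rC=0,\ u-\theta(r)\in J,\
(r_x,u_x)\in V_n\text{ for all }x\},\\
V_{n+1}&=\big\{\big(\textstyle\sum_xr_x,\sum_xxr_x\big)\bigm|(r,u)\in\Sigma_n\big\}.
\end{align*}

\begin{thm}
\label{rank two}
Assume the hypothesis of Lemma \ref{gamma3}, or that $\Delta=1$. Then the $V_n$
form a decreasing chain of subgroups, which is constant for $n\ge2k+1$, and
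\[
c_{n,p}=\frac{|V_n|^m}{\Delta\,|\Sigma_n|}\quad\text{for every $n\ge1$.}
\]
\end{thm}

\begin{proof}
We have $\gamma_3(H(M_n))=\gamma_3(M_n)^X$; if $\Delta=1$, this follows from
(\ref{comm}) and Lemma \ref{lifting} with $j=2$. Put $N_n=M_n/\gamma_3(M_n)$.
Then $\iota(M_n)=\iota(N_n)$, and $N_{n+1}$ is the largest $p$-quotient of
$E(N_n)$ of class at most $2$.

Let $N=\mathcal A/\gamma_3(\mathcal A)$, the Heisenberg group of order $q^3$, and
identify $b^i[b,a]^j$ with $(i,j)\in(\Z/q\Z)^2$. By (\ref{comm}), each element of
$H(N)$ is uniquely the product of $\beta_0^{r_0}\cdots\beta_{m-1}^{r_{m-1}}$ and
$([b,a]^{v_x})_x$, with $r\in(\Z/q\Z)^m$ and $v\in J$. Its entry at $x$ is
\[
a^{(rC)_x}\,b^{r_x}\,[b,a]^{\theta(r)_x+v_x}.
\]
The epimorphism $E(N)\to N$ sends this element to $(\sum r_x,\sum xr_x)$. By
induction, $N_n=N/V_n$ and $\Sigma_n$ is the kernel of $H(N)\to H(N_n)$. Hence
$|N_n|=q^3/|V_n|$ and $|H(N_n)|=q^{2m}/(\Delta|\Sigma_n|)$, which gives the
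formula. Finally, $V_n$ determines $V_{n+1}$, and $(\Z/q\Z)^2$ has composition
length $2k$.
\end{proof}

For the second Grigorchuk group we find $\Delta=4$, $V_2=0\times2\Z/4\Z$ and
$V_3=0$. So $(c_n)=(16,\frac12,\frac14,\frac14,\ldots)$, and we recover the
dimension $43/128$ of \cite{NT}.

\begin{proof}[Proof of parts (i) and (ii) of Theorem C]
(i)
Let the divisor $d$ of $q$ generate the first projection of $V_n$, and let $d^*$
do the same for $V_{n+1}$. Since $J$ is the whole space, each
$r\in d(\Z/q\Z)^m$ with $rC=0$ occurs in exactly $(d|V_n|/q)^m$ elements of
$\Sigma_n$. Hence $c_{n,p}=|d\CC_1|$.

Moreover, $d^*/d$ is the index in $\Z/(q/d)\Z$ of the group of sums $\sum r_x$
with $rC\equiv0\bmod q/d$. By duality, this is the number of constant vectors in
the column space of $C$ modulo $q/d$. The reflection $x\mapsto-x$, followed by
multiplication by $d$, maps that space bijectively onto $d\CC_1$ and matches up
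the constant vectors. So $d\CC_1=\CC_n$ by induction.

(ii)
Since $V_n$ is normal in $N$, it is $\F_p^2$, $0\times\F_p$ or $0$. By Theorem
\ref{rank two}, $c_{n,p}$ is then $p^\rho$, $1$ or $p^{-\delta}$, respectively,
and $V_{n+1}=0$ in the last two cases. So it suffices to find $V_2$.

The annihilator of $V_2$ consists of the pairs $(\alpha,\beta)$ for which the
function $z\mapsto\alpha+\beta z$ lies in the column space of $C$ over $\F_p$.
The subgroup $pX$ has order prime to $p$. By averaging over it, the functions in
the column space that depend only on $z$ modulo $p$ are spanned by the translates
of $z\mapsto\overline e_{-z}$. Every translation-invariant space of functions
$\F_p\to\F_p$ consists of all polynomials of degree less than some bound. Hence
$V_2$ is $\F_p^2$, $0\times\F_p$ or $0$ in the three cases of the statement.
\end{proof}

\section{Defining vectors that are constant modulo $p$}

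Assume now that $\kappa_p>1$. Up to the end of Theorem \ref{constant} and the
proof of Theorem C, we abbreviate $\kappa_p$ to $\kappa$, and we rescale $\e$ so
that $e_y\equiv1\pmod\kappa$ for $y\ne0$.

The all-ones matrix of size $m$ has square zero modulo $p$, so $C$ is invertible
modulo $q$. Therefore $c_{1,p}=q^m$, $M_2=C_q\wr C_q$ and $\fb_2=(t-1)R$, and
part (ii) of Lemma \ref{Phi} applies for every $n\ge2$. Put
\[
O=\Z[t]/([\kappa]_t),\qquad \fk=[\kappa]_tR,\qquad \ft_n=\fb_n\cap\fk .
\]
The rings $O$ and $R/\fk=O[s]/([q]_s)$ are torsion-free, and
$|O:(t-1)^jO|=\kappa^j$. Define
\[
\sigma:R^X\longrightarrow O,\qquad (f_x)_x\longmapsto\sum_xf_x(t,t).
\]
We have $\pi_x(t_z)\mapsto t$ and $[e_y]\mapsto1$ under $f\mapsto f(t,t)\in O$.
Checking on the generators $\ell_{xy}$, we find that every $(f;g)\in L$ satisfies
\begin{equation}
\label{two maps}
\sigma(f)=0,\qquad g\equiv(t-1)\sum_x[x]\,f_x(t,t)\pmod\fk .
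\end{equation}
These two relations are modelled on Lemma 4.4 of \cite{FZ}.

\begin{lem}
\label{shape}
For every $n\ge2$, we have $\fb_n=\ft_n+(t-1)^{n-1}R$.
\end{lem}

\begin{proof}
By (\ref{two maps}) and induction, $\fb_n\subseteq\fk+(t-1)^{n-1}R$. It remains
to see that $(t-1)^{n-1}\in\fb_n$. Choose $r$ with
$rC\equiv(\sum_ye_y)\varepsilon_2\pmod q$. Adding up the entries gives
$\sum r_x\equiv1$. So $h=\bt^r$ satisfies $\pi(h)=t$, while $\pi_0(h)$ and
$\pi_1(h)$ are powers of $t$. If $(t-1)^{n-1}\in\fb_n$, the element
$(h-1)^{n-1}\ell_{10}$ shows that $(t-1)^n\in\fb_{n+1}$.
\end{proof}

\begin{lem}
\label{kernel}
Let $M=R^X/L_0$.
\begin{enumerate}
\item
Each $\varepsilon_x$ generates $M$ as an $S$-module. The $t_z$ all generate the
same cyclic group of automorphisms of $M$. Its order divides $q$, and $\e$ is a
geometric progression modulo that order.
\item
On any quotient of $M$ where $t_0^\kappa=1$, all the $t_z$ act alike.
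\item
$\ker\sigma=L_0+\fk^X$.
\end{enumerate}
\end{lem}

\begin{proof}
All the $[e_y]$ with $y\ne0$ are units, so $M=S\varepsilon_x=R\varepsilon_x$ for
every $x$. Thus $M$ is a quotient of $R$ on which $t_z$, for $z\ne x$, acts as
$s^{e_{x-z}}$. Given $z$ and $z'$, we can choose $x\ne z,z'$. Hence $t_z$ and
$t_{z'}$ generate the same group, and they coincide on any quotient where this
group has exponent dividing $\kappa$. This proves (ii). If $t_z$ acts as
$t_0^{f(z)}$, then $e_{x-z}\equiv g(x)f(z)$ modulo the order of $t_0$, where
$t_0$ acts on $R\varepsilon_x$ as $s^{g(x)}$. So Lemma \ref{geometric} completes
(i).

By (ii), $R^X/(L_0+\fk^X)$ is a cyclic $O$-module. As $\sigma$ maps it onto $O$,
(iii) follows.
\end{proof}

\begin{thm}
\label{constant}
If $\e$ is constant modulo $p$, then $c_{n+1,p}=c_{n,p}/\kappa_p$ for $n\ge q^3$.
\end{thm}

\begin{proof}
Put $\eta=(q/\kappa)^3$, a divisor of $p^{3(k-1)}$. From
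$[\kappa]_t[q/\kappa]_{t^\kappa}=0$ we get
$(q/\kappa)\fk\subseteq(t^\kappa-1)\fk$. By Lemma \ref{Phi}, it follows that
$\eta\fk\subseteq\Phi(0)$, and so $\eta\fk\subseteq\ft_n$ for all $n$.

Let $n\ge n_1=2+3(k-1)(q-1)$. Since $(t-1)^{q-1}\in pR$, Lemma \ref{shape} gives
$\fb_n\subseteq\ft_n+\eta R$. Write $f\in\fb_n^X\cap\ker\sigma$ as
$f_1+\eta f_2$, with $f_1\in\ft_n^X$. As $O$ is torsion-free, $f_2$ lies in
$\ker\sigma=L_0+\fk^X$. Therefore
\begin{equation}
\label{split}
\fb_n^X\cap\ker\sigma\subseteq\ft_n^X+\eta L_0 .
\end{equation}
Together with $\sigma(\fb_n^X)=(t-1)^{n-1}O$, this yields
\begin{equation}
\label{index}
c_{n,p}^{-1}=|R^X:L_0+\fb_n^X|=\kappa^{n-1}\,|\ker\sigma:L_0+\ft_n^X| .
\end{equation}

It also follows from (\ref{split}) that
$\fb_{n+1}=\Phi(\fb_n)\subseteq\Phi(\ft_n)+\eta R$. Now
$\Phi(\ft_n)\subseteq\fk$ by (\ref{two maps}), and
$\eta R\cap\fk=\eta\fk\subseteq\Phi(0)$. Hence
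\[
\ft_{n+1}=\Phi(\ft_n)\quad\text{for every $n\ge n_1$.}
\]
So, from $n_1$ on, the chain $(\ft_n)$ decreases strictly until it becomes
constant. The lattice $\fk$ has rank at most $(q-1)(q-2)$, so $\fk/\eta\fk$ has
composition length at most $3(k-1)(q-1)(q-2)$. Thus the chain is constant for
$n\ge2+3(k-1)(q-1)^2$. This number is at most $q^3$, because $3(k-1)\le q$. The
theorem now follows from (\ref{index}).
\end{proof}

\begin{proof}[Proof of part (iii) of Theorem C]
By the hypothesis and Lemma \ref{kernel}, all the $t_z$ act alike on $M$, which
is a cyclic module over $\Z[t]/(t^\kappa-1)$. So $(t-1)M$ is a cyclic $O$-module,
and $\sigma$ maps it onto $(t-1)O\cong O$, necessarily isomorphically. For
$n\ge2$, the image of $\fb_n^X$ lies in $(t-1)M$ and corresponds to
$(t-1)^{n-1}O$, by Lemma \ref{shape}. Finally, $M/(t-1)M\cong(\Z/q\Z)^m/J$ has
order $\Delta$. Hence $c_{n,p}^{-1}=\Delta\kappa^{n-2}$.
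\end{proof}

We now restore the original meaning of $\kappa$, and put the primes together.

\begin{proof}[Proof of Theorem A]
The formula for $|G_n|$ follows from (\ref{step}) and Theorem \ref{formula}. The
relation $c_{j+1}=c_j/\kappa$ follows from Theorems \ref{non-constant} and
\ref{constant}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $d=\gcd(e_1,\ldots,e_{m-1},m)>1$. The first-level sections of $G$
lie in $\langle a^d,b\rangle$. This group preserves $dX$, its sections at $dX$
lie in it, and its other first-level sections are rooted. So at most
$m^2(m/d)^{j-2}$ vertices of level $j\ge2$ carry a non-trivial label of an
element of $G$, and (\ref{dim}) gives dimension $0$.

Now let $d=1$. The formula for the dimension is obtained by inserting Theorem A
into (\ref{dim}) and summing the tail of the series. To see that it is positive,
let $K_n$ be the kernel of $G_n\to\prod_pM_n$. By Theorem \ref{reduction},
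$K_n^X\le K_{n+1}$. So it suffices to find one non-trivial $K_n$, and for this it
is enough that $G$ is not metabelian.

Suppose that $G'$ is abelian. Its sections at $0$ form an abelian normal subgroup
$K$ of $G$ that contains $ba^{-e_y}$ for all $y\ne0$. Then $K$ contains $G'$ and
$a^\kappa$, and hence also $ba^{-c}$ for some $c$ prime to $m$. This element
permutes the first level transitively and commutes with $[b_x,b_y]$, which has at
most two non-trivial first-level sections. As $m\ge3$, all the $[b_x,b_y]$ are
trivial. By (\ref{comm}), $a$ and $b$ commute. Then all first-level sections of
$b$ are equal to $b$, which forces $\e=0$, a contradiction.

If $\kappa=1$, then (\ref{step}) gives
$|G_{n+1}|/|G_n|=(|G_n|/|G_{n-1}|)^m$ for $n>N$. Comparing orders at each level,
we get $\psi(\Stab_{\overline G}(N+1))=\Stab_{\overline G}(N)^X$. So
$\overline G$ is regular branch over $\Stab_{\overline G}(N)$.

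Conversely, suppose that $G$ or $\overline G$ is branch. Then its first rigid
stabilizer $\psi^{-1}(T^X)$ has finite index, and projecting to one coordinate
shows that $T$ has finite index too. Hence $\iota(G_n)=m^m/c_n$ is bounded, and
$\kappa=1$ by Theorem A.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe}
A.\,G. Abercrombie, Subgroups and subrings of profinite rings,
\textit{Math. Proc. Cambridge Philos. Soc.} \textbf{116} (1994), 209--222.

\bibitem{BS}
Y. Barnea and A. Shalev, Hausdorff dimension, pro-$p$ groups, and Kac-Moody
algebras, \textit{Trans. Amer. Math. Soc.} \textbf{349} (1997), 5073--5091.

\bibitem{BG}
L. Bartholdi and R.\,I. Grigorchuk, On parabolic subgroups and Hecke algebras of
some fractal groups, \textit{Serdica Math. J.} \textbf{28} (2002), 47--90.

\bibitem{BN}
L. Bartholdi and M. Noce, Tree languages and branched groups,
\textit{Math. Z.} \textbf{303} (2023), article 96.

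\bibitem{DFG}
E. Di Domenico, G.\,A. Fern\'andez-Alcober and N. Gavioli, GGS-groups over
primary trees: branch structures, \textit{Monatsh. Math.} \textbf{200} (2023),
781--797; arXiv:2202.09896.

\bibitem{Far1}
J. Fari\~na-Asategui, Restricted Hausdorff spectra of $q$-adic automorphisms,
arXiv:2308.16508.

\bibitem{Far2}
J. Fari\~na-Asategui, An algorithm to compute the Hausdorff dimension of regular
branch groups, arXiv:2502.09113.

\bibitem{FZ}
G.\,A. Fern\'andez-Alcober and A. Zugadi-Reizabal, GGS-groups: order of
congruence quotients and Hausdorff dimension, \textit{Trans. Amer. Math. Soc.}
\textbf{366} (2014), 1993--2017; arXiv:1108.2289.

\bibitem{Fox}
R.\,H. Fox, Free differential calculus I, \textit{Ann. of Math.} \textbf{57}
(1953), 547--560.

\bibitem{NT}
M. Noce and A. Thillaisundaram, Hausdorff dimension of the second Grigorchuk
group, \textit{Internat. J. Algebra Comput.} \textbf{31} (2021), 1037--1047.

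\bibitem{PR}
J.\,M. Petschick and K. Rajeev, On the Basilica operation,
\textit{Groups Geom. Dyn.} \textbf{17} (2023), 331--384.

\bibitem{Sid}
S. Sidki, On a $2$-generated infinite $3$-group: subgroups and automorphisms,
\textit{J. Algebra} \textbf{110} (1987), 24--55.

\bibitem{Sun}
Z. \v{S}uni\'c, Hausdorff dimension in a family of self-similar groups,
\textit{Geom. Dedicata} \textbf{124} (2007), 213--236.

\bibitem{Vov}
T. Vovkivsky, Infinite torsion groups arising as generalizations of the second
Grigorchuk group, in: \textit{Algebra (Moscow, 1998)}, de Gruyter, Berlin, 2000,
357--377.

\end{thebibliography}

\end{document}
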